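\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Kn}{\mathrm{K3}^{[n]}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Constant cycle subvarieties in Picard number one]{Constant cycle subvarieties in Picard number one and a conjecture of Voisin}
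\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voisin's geometric form of Beauville's splitting conjecture predicts that, for every $k \leq n$, a projective hyperk\"ahler manifold of dimension $2n$ contains a subvariety of codimension $k$ swept out by constant cycle subvarieties of dimension $k$. We prove an asymptotic version of the case $k=n$ for varieties of $\Kn$ type and Picard number one. If the transcendental lattice has discriminant $\pm D$, then the prediction holds for some $k \geq n - \sqrt{8Dn}$. No projective model of the variety is needed, and there is no arithmetic condition on the lattice. The subvarieties are deformations of towers of projective bundles, which parametrize iterated extensions of stable objects on a twisted K3 surface.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

All varieties are defined over $\BC$. Let $X$ be a projective hyperk\"ahler manifold of dimension $2n$. A closed subset of $X$ is called \emph{constant cycle} if all of its points have the same class in the Chow group of $X$. The points rationally equivalent to a given $x \in X$ form a countable union $O_x$ of closed subsets, and one sets:
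$$
S_kX = \Big\{ x \in X \text{ such that } \dim O_x \geq k \Big\}
$$
By \cite[Theorem 0.3]{V2}, a subvariety contained in $S_kX$ has dimension at most $2n-k$.

Suppose that $X$ is of $\Kn$ type, i.e. a deformation of the Hilbert scheme of $n \geq 2$ points on a K3 surface. A \emph{polarization} is a primitive ample class $h \in H^2(X,\BZ)$. We write $(\cdot,\cdot)$ for the Beauville--Bogomolov form, $\mathrm{div}(h)$ for the positive generator of $(h,H^2(X,\BZ))$, and:
\begin{equation}
\label{eqn:disc}
D = \frac{(2n-2)\cdot h^2}{\mathrm{div}(h)^2}
\end{equation}
When $X$ has Picard number one, $D$ is the absolute value of the discriminant of the transcendental lattice. We will prove the following.

\begin{theorem}
\label{thm:main}
For any polarized variety $(X,h)$ of $\Kn$ type, there exist a non-negative integer:
\begin{equation}
\label{eqn:bound}
k \geq n - 2\sqrt{(2n-2)D}
\end{equation}
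and a non-empty closed subset $Z \subset X$ of pure codimension $k$, which is a union of rationally chain connected closed subsets of pure dimension $k$. In particular, $\dim S_kX = 2n-k$.
\end{theorem}

\noindent By \cite[Theorem 0.7]{V2}, the components of $Z$ are algebraically coisotropic. Theorem \ref{thm:main} is a step toward the following conjecture of Voisin (\cite[Conjecture 0.4]{V2}).

\begin{conjecture}
\label{conj:voisin}
For any projective hyperk\"ahler manifold $X$ of dimension $2n$ and any $0 \leq k \leq n$, we have $\dim S_kX = 2n-k$.
\end{conjecture}

\subsection{}

The origin of Conjecture \ref{conj:voisin} is Beauville's prediction (\cite{B}) that the Bloch--Beilinson filtration on the Chow ring of $X$ splits. One consequence of such a splitting would be that certain subrings inject into cohomology. For Hilbert schemes of K3 surfaces, Maulik and Negu\c{t} (\cite{MN}) proved this for the subring generated by divisors and small tautological classes. For zero-cycles, Voisin proposed that the splitting should come from the loci $S_kX$, and this requires the loci to be as large as possible.

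Conjecture \ref{conj:voisin} is known for Hilbert schemes of K3 surfaces and for the fourfolds and eightfolds attached to cubic fourfolds (\cite{V2}), for generalized Kummer varieties (\cite{Lin}), and for moduli spaces of stable objects on K3 surfaces (\cite{SYZ}, \cite{MZ}). All of these proofs use an explicit model of $X$. For general deformations of Hilbert schemes, the case $k=1$ was proved in \cite{CMP} outside finitely many families in each dimension. The closest predecessors of our result are \cite{KLM} and \cite{LP}. The former constructs coisotropic subvarieties swept out by projective spaces and deforms them, and the latter studies deformations of coisotropic fibrations.

The case $k=n$ asks for a constant cycle Lagrangian subvariety. Theorem \ref{thm:main} shows that this dimension is reached asymptotically, whatever the transcendental lattice may be.

\begin{corollary}
\label{cor:asymptotic}
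Let $T$ be the transcendental Hodge structure of any projective variety of $\mathrm{K3}^{[m]}$ type and Picard number one, with $m \geq 2$. For infinitely many $n$, there is a projective variety $X$ of $\Kn$ type with transcendental Hodge structure $T$. Every such $X$ has Picard number one, and contains constant cycle subvarieties of dimension $n - O_T(\sqrt n)$.
\end{corollary}

\subsection{}
\label{sub:farey}

Our method produces a whole collection of values of $k$, which are read off from a binary quadratic form. As we recall in Section \ref{sec:lattices}, the pair $(X,h)$ determines a positive definite even lattice $N$ of rank $2$ and discriminant $D$, together with a primitive vector $v \in N$ of square $2n-2$. For any $w \in N$, set:
$$
n(w) = \frac{w^2}2+1
$$
Choose a basis $a,b$ of $N$ such that:
\begin{equation}
\label{eqn:acute}
(a,b) > 0 \qquad \text{and} \qquad v \in C := \BZ_{\geq 0} \cdot a + \BZ_{\geq 0} \cdot b
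\end{equation}
Every primitive vector $w \in C$ other than $a$ and $b$ can be written as $w = w'+w''$, where $w',w'' \in C$ form a basis of $N$. This is the usual property of Farey fractions, and the pair $\{w',w''\}$ is unique. We call $w'$ and $w''$ the \emph{parents} of $w$.

A \emph{Farey decomposition} of $v$ is an expression $v = w_1+...+w_m$ obtained from the one-term expression $v$ by finitely many steps, each of which replaces a term by its two parents. Its \emph{index} is:
\begin{equation}
\label{eqn:index}
k = n(v) - \sum_{i=1}^m n(w_i) = \sum_{\text{steps } w = w'+w''} \Big[ (w',w'')-1 \Big] \geq 0
\end{equation}

\begin{theorem}
\label{thm:farey}
Let $k$ be the index of any Farey decomposition of $v$. Then $X$ contains a closed subset $Z$ as in Theorem \ref{thm:main} for this value of $k$. Moreover, a general polarized deformation of $(X,h)$ contains a family of smooth rationally connected subvarieties of dimension $k$, depending on $2n-2k$ parameters.
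\end{theorem}

\noindent For example, take $a^2 = b^2 = 4$ and $(a,b) = 1$, so that $D=15$. For coprime $x,y > 0$, the vector $v = xa+yb$ corresponds to a 20-dimensional polarized family with:
$$
n = 2x^2+xy+2y^2+1
$$
and one may take $k = n - 3x-3y$. The case $(x,y) = (3,4)$ gives $n = 63$ and $k = 42$.

\subsection{}

Here is the idea of the proof. We deform $(X,h)$ to a moduli space of stable objects on a twisted K3 surface. The surface and the stability condition are chosen so that all stable objects of small mass have Mukai vector in $N$. A triangle spanned by two parents has no lattice points other than its vertices, and this forces every non-split extension between the corresponding stable objects to be stable. Iterating along a Farey decomposition, we obtain a tower of projective bundles $F$ inside the moduli space.

It is essential to build the tower out of distinct objects with no morphisms between them. Then no $\Ext$ group jumps anywhere along $F$, so $F$ is smooth and its normal bundle can be computed. Although $F$ usually has large Picard number, the second cohomology of the moduli space restricts to it with rank at most one. This allows us to deform $F$ in all polarized directions.

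The use of empty lattice triangles is familiar from the elliptic Hall algebra (\cite{BS}) and from moduli spaces on Fano threefolds (\cite{LLPZ}). A single extension step for cubic fourfolds appears in \cite{Ch}. Our deformation argument is a variant of those in \cite{V1} and \cite{LP}.

\subsection{}

Our results fall short of Conjecture \ref{conj:voisin} in two ways, both inherent in the method. First, the inequality $n(w) \geq \sqrt{2w^2}$ and the triangle inequality show that every index satisfies $k \leq n - 2\sqrt{n-1}$. Thus we never obtain a Lagrangian subvariety. Second, $v$ can only have parents if $D < (n-1)^2$. Thus, in each dimension, our theorems have content for only finitely many polarized families, namely those whose divisibility is large compared with the degree. We also prove no new case of the injectivity conjectures discussed in \cite{MN}.

\section{Lattices and moduli spaces of stable objects}
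\label{sec:lattices}

\subsection{}

Let $\Lambda$ be the even unimodular lattice of signature $(4,20)$. We will use Verbitsky's Torelli theorem in the following form, due to Markman (\cite[Corollary 9.5, Theorems 9.8 and 1.3]{Ma}).

\begin{theorem}
\label{thm:markman}
Every manifold $X$ of $\Kn$ type has a distinguished $O(\Lambda)$-orbit of primitive isometric embeddings $H^2(X,\BZ) \hookrightarrow \Lambda$, which is preserved by parallel transport. The image of such an embedding is $v^\perp$, for a primitive vector $v$ of square $2n-2$.

If a Hodge isometry $H^2(X,\BZ) \cong H^2(Y,\BZ)$ respects the distinguished orbits and takes an ample class to an ample class, then it is induced by an isomorphism between $X$ and $Y$.
\end{theorem}

\noindent Fix one of these embeddings for a polarized variety $(X,h)$, and define:
$$
N = \Lambda \cap (\BQ v \oplus \BQ h), \qquad L = N^\perp \subset \Lambda
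$$
Then $N$ is positive definite, and $L$ is the orthogonal complement of $h$ in $H^2(X,\BZ)$, of signature $(2,20)$. Since $\Lambda$ is unimodular, orthogonal projection identifies $\Lambda/\BZ v$ with the dual lattice of $H^2(X,\BZ)$. It takes $N/\BZ v$ to $\BZ \cdot h/\mathrm{div}(h)$. Therefore:
\begin{equation}
\label{eqn:disc 2}
|\mathrm{disc}\ L| = \mathrm{disc}\ N = D
\end{equation}
We will write $|w| = \sqrt{w^2}$ for $w \in N_\BR$.

\begin{lemma}
\label{lem:reduction}
There exist a basis $a,b$ as in \eqref{eqn:acute} and a Farey decomposition of $v$ whose index satisfies \eqref{eqn:bound}.
\end{lemma}

\begin{proof}
Choose a reduced basis $e,f$ of $N$, so that $0 \leq 2(e,f) \leq e^2 \leq f^2$. Since $e^2 \geq 2$, we have $D \geq \frac 34 e^2f^2 \geq \frac 32 f^2$. Consider the cyclic sequence:
$$
e,\quad e+f,\quad f,\quad f-e,\quad -e,\quad -e-f,\quad -f,\quad e-f
$$
All eight vectors have square at most $3f^2 \leq 2D$. Any two consecutive ones form a basis and have positive inner product, and the eight resulting cones cover $N$. We may thus choose consecutive vectors $a,b$ such that $v = xa+yb$ with $x,y \geq 0$.

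Replace terms by their parents for as long as possible. The resulting decomposition consists of $x$ copies of $a$ and $y$ copies of $b$. We have $n(w) \leq w^2$ for all non-zero $w \in N$, and $x^2a^2+y^2b^2 \leq v^2$. Hence:
$$
x \cdot n(a) + y \cdot n(b) \leq \sqrt{2D} \Big( x|a|+y|b| \Big) \leq 2 \sqrt{D} \cdot |v|
$$
which is the required inequality.
\end{proof}

\subsection{}

Let $(S,\alpha)$ be a projective K3 surface with a Brauer class. Its Mukai lattice is isometric to $\Lambda$ and carries a weight two Hodge structure, whose lattice of integral $(1,1)$ classes we denote by $N_S$. An object $E \in D^b(S,\alpha)$ has a Mukai vector $v(E) \in N_S$. Riemann--Roch and Serre duality give:
\begin{equation}
\label{eqn:rr}
\chi(E,E') = -(v(E),v(E')), \qquad \Ext^i(E,E') \cong \Ext^{2-i}(E',E)^\vee
\end{equation}
We collect the results we need about stability conditions (\cite{Br}, \cite{HMS}) and their moduli spaces (\cite{Y}, \cite{BM1}, \cite[Sections 2--4]{BM2}).

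\begin{theorem}
\label{thm:moduli}
Let $P \subset N_S \otimes \BR$ be a positive definite plane which is not orthogonal to any vector of square $-2$ in $N_S$. Then there is a stability condition on $D^b(S,\alpha)$, in Bridgeland's distinguished component, whose central charge is the orthogonal projection onto $P$ followed by an isometry $P \cong \BC$.

Let $w \in N_S$ be primitive with $w^2>0$, and assume that every semistable object of class $w$ is stable. Then the stable objects of class $w$ and fixed phase have a moduli space $M(w)$ with the following properties.

\begin{enumerate}

\item $M(w)$ is a non-empty projective hyperk\"ahler manifold of $\mathrm{K3}^{[n(w)]}$ type. Its tangent space at $E$ is $\Ext^1(E,E)$, with symplectic form $\omega_w(\xi,\eta) = \mathrm{tr}(\xi \circ \eta)$.

\item There is a Hodge isometry $\theta : w^\perp \rightarrow H^2(M(w),\BZ)$, whose inverse lies in the distinguished orbit. If $\CE$ is a family of objects of $M(w)$ over a smooth projective curve $\Gamma$, then:
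\begin{equation}
\label{eqn:theta}
\theta(x) \cdot \Gamma = \Big( x, v(Rp_{S*}\CE) \Big)
\end{equation}

\item One of the two open half-lines in $\theta(P \cap w^\perp)$ consists of ample classes.

\end{enumerate}
\end{theorem}

\section{Deformations of rationally connected subvarieties}

\subsection{}

Let $F$ be a smooth rationally connected subvariety of dimension $k$ in a hyperk\"ahler manifold $X$ of dimension $2n$. We have:
\begin{equation}
\label{eqn:vanishing}
H^0(F,\Omega^i_F) = H^i(F,\CO_F) = 0 \qquad \forall i>0
\end{equation}
Thus $F$ is isotropic, i.e. $T_F$ is contained in its symplectic orthogonal $T_F^\perp \subset T_X|_F$.

\begin{definition}
\label{def:leaf}
Such a subvariety $F$ is called a \textbf{leaf} if the vector bundle $T_F^\perp/T_F$ is trivial.
\end{definition}

\noindent For instance, a point is a leaf. The symplectic form identifies $T_X|_F/T_F^\perp$ with $\Omega^1_F$, so the normal bundle $\CN$ of a leaf fits into an exact sequence:
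\begin{equation}
\label{eqn:normal}
0 \rightarrow \CO_F^{\oplus 2n-2k} \rightarrow \CN \rightarrow \Omega^1_F \rightarrow 0
\end{equation}

\begin{proposition}
\label{prop:deform}
Let $\CX \rightarrow B$ be a smooth projective family of hyperk\"ahler manifolds over a smooth irreducible variety, with a relatively ample class $h$. Suppose that a fiber $X_0$ contains a leaf $F$ of dimension $k$, and that $h^\perp \subset H^2(X_0,\BQ)$ restricts to zero on $F$. Then:

\begin{enumerate}

\item the relative Hilbert scheme $\CH$ is smooth over $B$ at the point $[F]$, of relative dimension $2n-2k$;

\item every fiber of $\CX \rightarrow B$ contains a non-empty closed subset of pure codimension $k$, which is a union of rationally chain connected closed subsets of pure dimension $k$.

\end{enumerate}
\end{proposition}

\begin{proof}
Statement (1) is local on $B$, so we may choose a relative symplectic form $\omega$. Let $R$ be a local Artinian $\BC$-algebra, and let $F_R \subset X_R$ be an $R$-point of $\CH$ centered at $[F]$. Tangent, cotangent and normal bundles will be taken relative to $R$.

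By filtering $R$ by ideals, we see that the vanishing \eqref{eqn:vanishing} also holds on $F_R$. In particular, $\omega$ restricts to zero on $F_R$. The bundle $T_{F_R}^\perp/T_{F_R}$ is a deformation of a trivial bundle, hence it is trivial because $H^1(F,\CO_F) = 0$. Therefore, the normal bundle $\CN_R$ of $F_R$ in $X_R$ fits into a sequence of the form \eqref{eqn:normal}, and we obtain:
\begin{equation}
\label{eqn:coh normal}
H^0(\CN_R) \cong R^{\oplus 2n-2k}, \qquad H^1(\CN_R) \cong H^1(\Omega^1_{F_R})
\end{equation}
compatibly with passing to quotients of $R$.

Let $T^1(R)$ be the module of extensions of our $R$-point to $R[\epsilon]/\epsilon^2$. There is an exact sequence:
\begin{equation}
\label{eqn:t1}
0 \rightarrow H^0(\CN_R) \rightarrow T^1(R) \rightarrow T_B \otimes R \xrightarrow{\delta} H^1(\CN_R)
\end{equation}
where $\delta$ is the Kodaira--Spencer map $\kappa$ followed by $H^1(T_{X_R}) \rightarrow H^1(\CN_R)$. Under \eqref{eqn:coh normal}, the class $\delta(\tau)$ is the restriction to $F_R$ of:
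$$
\kappa(\tau) \, \lrcorner \, \omega \in H^1(\Omega^1_{X_R})
$$

We claim that $\delta = 0$. The relative Poincar\'e lemma gives identifications:
$$
H^2_{\mathrm{dR}}(X_R/R) = H^2(X_0,\BC) \otimes R, \qquad H^2_{\mathrm{dR}}(F_R/R) = H^2(F,\BC) \otimes R
$$
which are compatible with restriction. The Hodge spectral sequences degenerate over $R$ (\cite[Th\'eor\`eme 5.5]{D}), so the second of these groups equals $H^1(\Omega^1_{F_R})$. By Griffiths' description of the Gauss--Manin connection, $\kappa(\tau) \, \lrcorner \, \omega$ is, up to sign, the image of $\nabla_\tau [\omega]$ in the middle graded piece of the Hodge filtration. The class $h$ is flat and $([\omega],h) = 0$ identically on $B$, so:
$$
\nabla_\tau [\omega] \in h^\perp \otimes R
$$
By assumption, this class restricts to zero on $F_R$, which proves the claim.

It now follows from \eqref{eqn:coh normal} and \eqref{eqn:t1} that $T^1(R) \rightarrow T^1(R')$ is surjective for every quotient $R'$ of $R$. By the $T^1$-lifting theorem (\cite{R}, \cite{Ka}), this surjectivity implies that $\CH$ is smooth at $[F]$. Taking $R = \BC$ in \eqref{eqn:t1} shows that $\CH \rightarrow B$ is a submersion at $[F]$, of relative dimension $2n-2k$. This proves (1).

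For (2), let $\CH_0$ be the irreducible component of $\CH$ through $[F]$, and let $\CF \rightarrow \CH_0$ be the universal family. The map $\CH_0 \rightarrow B$ is projective and dominant, hence surjective. Rational connectedness is open in smooth projective families, and rational chain connectedness is preserved by specialization (\cite[Section IV.3]{Ko}). Thus the general fiber of the flat map $\CF \rightarrow \CH_0$ is smooth and rationally connected, and every fiber is rationally chain connected of pure dimension $k$. In particular, $\CF$ is irreducible.

By \eqref{eqn:normal}, a non-zero section of $\CN$ vanishes nowhere. Hence $\CF \rightarrow \CX$ is an immersion along $F$, and its image $\CZ$ is an irreducible closed subset of dimension $\dim B + 2n-k$ which surjects onto $B$. Every component of every fiber $\CZ_t$ therefore has dimension at least $2n-k$. On the other hand, $\CZ_t$ is a union of fibers of $\CF \rightarrow \CH_0$, so it is contained in $S_kX_t$. Its components then have dimension at most $2n-k$ by \cite[Theorem 0.3]{V2}.
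\end{proof}

\section{The proof of the main Theorem}

\subsection{}
\label{sub:gap}

Let $(S,\alpha)$ be a twisted K3 surface and $N \subset N_S$ a primitive positive definite sublattice of rank $2$. Let $v \in N$ be a primitive vector of square $2n-2$. Write $u_N$ for the orthogonal projection of $u \in N_S$ onto $N_\BR$, and consider the condition:
\begin{equation}
\label{eqn:gap}
(u-u_N)^2 < -2n \qquad \forall u \in N_S \setminus N
\end{equation}
It implies that no vector of square $-2$ in $N_S$ is orthogonal to $N$. Hence Theorem \ref{thm:moduli} provides a stability condition with central charge $u \mapsto u_N$. The following will be proved in Section \ref{sec:extensions}.

\begin{proposition}
\label{prop:tower}
Assume \eqref{eqn:gap}. Then every semistable object of class $v$ is stable. For any Farey decomposition of $v$ of index $k$, the moduli space $M(v)$ contains a leaf of dimension $k$ on which $\theta(N^\perp)$ restricts to zero.
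\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:farey}]
Embed $X$ in a projective space by a large multiple of $h$. Deformations of $(X,h)$ are unobstructed, so a neighborhood $B$ of $[X]$ in the Hilbert scheme is smooth and irreducible. It carries a smooth polarized family $\CX \rightarrow B$. By the local Torelli theorem, the periods of the fibers near $X$ fill an open subset $U$ of the period domain of $L = N^\perp$. We will find a fiber to which Proposition \ref{prop:tower} applies.

Consider the quadric:
$$
Q = \Big\{ \lambda \in L_\BR \text{ such that } \lambda^2 = -v^2 \Big\}
$$
Any point of $U$ is orthogonal to some point of $Q$, and $O(L_\BR)$ acts transitively on $Q$. So there is a bounded non-empty open subset $W \subset Q$ such that $\lambda^\perp$ meets $U$ for all $\lambda \in W$. The form $L_\BQ$ is indefinite of rank $22$, hence isotropic. Thus $Q$ has a rational point, and its rational points are dense. The set:
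$$
\Big\{ t\lambda \text{ such that } \lambda \in W,\ 0 < |t| \leq 2 \Big\} \cap L^\vee
$$
is finite. Choose a rational $\lambda \in W$ which is not proportional to any of its elements.

Let $X_0$ be a fiber whose period $\omega$ is a very general point of $\lambda^\perp \cap U$. Give $\Lambda$ the weight two Hodge structure with $(2,0)$ part $\BC \omega$. Its lattice of $(1,1)$ classes is:
$$
N' = \Lambda \cap (N_\BQ \oplus \BQ \lambda)
$$
and has signature $(2,1)$. If $u \in N' \setminus N$, then $u - u_N$ is a non-zero element of $L^\vee \cap \BQ\lambda$. It is therefore equal to $t\lambda$ with $|t|>2$, and so:
\begin{equation}
\label{eqn:gap 2}
(u-u_N)^2 < -4(2n-2) < -2n
\end{equation}

Next, we check that this Hodge structure comes from a twisted K3 surface. The vector $v+\lambda$ is isotropic, so $N'$ contains a primitive isotropic vector $e$. Identify $\Lambda$ with the lattice $H^0 \oplus H^2 \oplus H^4$ of a K3 surface in such a way that $e = (0,0,1)$. Since $(\omega,e) = 0$, we have $\omega = (0,\omega_0,s)$. Since $N'$ is non-degenerate, it contains a vector $(r,c,d)$ with $r \neq 0$. Orthogonality to this vector gives $s = (\omega_0,c/r)$, i.e.:
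$$
\omega = \exp(c/r) \cdot \omega_0
$$
By the surjectivity of the period map, $\omega_0$ is the period of a K3 surface $S$. This surface is projective, because its Picard lattice contains the positive lattice $(e^\perp \cap N')/\BZ e$. Hence $\Lambda$ is the Mukai lattice of $(S,\alpha)$, where $\alpha$ is the Brauer class defined by $c/r$. We have $N_S = N'$, and \eqref{eqn:gap} holds by \eqref{eqn:gap 2}.

By Proposition \ref{prop:tower}, we may apply Theorem \ref{thm:moduli} to $v$. We obtain a Hodge isometry:
$$
\theta : H^2(X_0,\BZ) = v^\perp \longrightarrow H^2(M(v),\BZ)
$$
which respects the distinguished orbits. Since $N_\BR \cap v^\perp = \BR h$, one of the classes $\pm \theta(h)$ is ample. Theorem \ref{thm:markman} then shows that one of $\pm \theta$ is induced by an isomorphism between $X_0$ and $M(v)$. So $X_0$ contains a leaf of dimension $k$ on which $h^\perp = L_\BQ$ restricts to zero. Both assertions of the Theorem now follow from Proposition \ref{prop:deform}.
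\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:farey} to the decomposition given by Lemma \ref{lem:reduction}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:asymptotic}]
We have $T = N^\perp \subset \Lambda$ for a positive definite lattice $N$ of rank $2$. Take any primitive $v \in N$ and let $n = n(v)$; infinitely many values of $n$ occur. The lattice $v^\perp \supset T$ is isometric to the second cohomology lattice of a manifold of $\Kn$ type. By the surjectivity of the period map and the projectivity criterion (\cite{H}), its Hodge structure is that of a projective variety of $\Kn$ type.

Since $T$ has rank $22$, any projective variety of $\Kn$ type with transcendental lattice $T$ has Picard number one. It has $D = |\mathrm{disc}\ T|$ by \eqref{eqn:disc 2}, and Theorem \ref{thm:main} applies.
\end{proof}

\section{The geometry of iterated extensions}
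\label{sec:extensions}

\subsection{}

It remains to prove Proposition \ref{prop:tower}. We keep the notation of Subsection \ref{sub:gap} and assume \eqref{eqn:gap}. This condition is used through the following Lemma.

\begin{lemma}
\label{lem:small}
If $G$ is a stable object with $|v(G)_N| \leq |v|$, then $v(G) \in N$. If $w \in N$ is primitive and $|w| \leq |v|$, then every semistable object of class $w$ is stable.
\end{lemma}

\begin{proof}
Let $u = v(G)$. Since $G$ is stable, \eqref{eqn:rr} gives $u^2 \geq -2$. If $u \notin N$, we would have:
$$
u^2 = u_N^2 + (u-u_N)^2 < (2n-2) - 2n = -2
$$
which is a contradiction. The central charges of the Jordan--H\"older factors of a semistable object of class $w$ are positive multiples of $w$, and they add up to $w$. They lie in $N$ by the first statement. Since $w$ is primitive, there is only one factor.
\end{proof}

\subsection{}

Fix a basis $a,b$ and its cone $C$ as in \eqref{eqn:acute}. If $v$ equals $a$ or $b$, then $k=0$ and any point is a leaf. We will therefore assume that both coordinates of $v$ are positive, which implies that $|a+b| \leq |v|$.

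The cone $C$ is acute. After possibly exchanging $a$ and $b$, we may choose the phases of its non-zero vectors so that:
$$
\phi(a) \leq \phi(w) \leq \phi(b) < \phi(a) + \frac 12 \qquad \forall w \in C \setminus 0
$$
For primitive $w \in C$ with $|w| \leq |v|$, the space $M(w)$ will always parametrize stable objects of phase $\phi(w)$. All of these objects lie in the heart of a single $t$-structure.

Let $w',w'' \in C$ be a basis of $N$ with $\phi(w') < \phi(w'')$, and suppose that $w = w'+w''$ satisfies $|w| \leq |v|$. For $E' \in M(w')$ and $E'' \in M(w'')$, stability gives $\Hom(E'',E') = 0$. Hence \eqref{eqn:rr} implies that:
\begin{equation}
\label{eqn:ext}
\dim \Ext^1(E'',E') = (w',w'') + \dim \Hom(E',E'') > 0
\end{equation}

\begin{lemma}
\label{lem:stable}
For any non-split extension:
\begin{equation}
\label{eqn:extension}
0 \rightarrow E' \rightarrow E \rightarrow E'' \rightarrow 0
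\end{equation}
the object $E$ is stable.
\end{lemma}

\begin{proof}
Refine the Harder--Narasimhan filtration of $E$ to a filtration with stable factors. All of these have phases in the interval $[\phi(w'),\phi(w'')]$. Suppose that there are at least two factors, and let $G \subset E$ be the first one, so that $\phi(G) \geq \phi(w)$. Both $v(G)_N$ and $w - v(G)_N$ are non-zero vectors of the real cone spanned by $w'$ and $w''$. Thus:
$$
v(G)_N = sw'+tw'' \qquad \text{with } s,t \in [0,1] \text{ and } (s,t) \neq (0,0), (1,1)
$$
Since $(w',w'')>0$, this vector has length at most $|w| \leq |v|$. By Lemma \ref{lem:small}, we have $v(G) \in N$, so $s$ and $t$ are integers. Since $\phi(G) > \phi(w')$, the only possibility is $v(G) = w''$.

We have $\Hom(G,E') = 0$ by stability, so the composition $G \rightarrow E \rightarrow E''$ is non-zero. It is a map between stable objects of the same phase, hence an isomorphism. This splits \eqref{eqn:extension}, a contradiction.
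\end{proof}

\subsection{}

Let $V \subset M(w') \times M(w'')$ be the dense open subset where \eqref{eqn:ext} takes its minimal value, which we denote by $e$. The lines in $\Ext^1(E'',E')$ form a bundle $P$ of projective spaces over $V$. This bundle is locally trivial in the \'etale topology, since universal objects exist \'etale locally. Lemma \ref{lem:stable} gives a diagram:
$$
V \xleftarrow{\ \pi \ } P \xrightarrow{\ \e \ } M(w), \qquad \e(E' \rightarrow E \rightarrow E'') = E
$$

\begin{proposition}
\label{prop:step}
The set $V$ consists of the pairs with $\Hom(E',E'') = 0$. The map $\e$ is an immersion, and we have:
\begin{equation}
\label{eqn:forms}
\e^*(\omega_w) = \pi^*(\omega_{w'} + \omega_{w''})
\end{equation}
Inside $\e^*T_{M(w)}$, the symplectic orthogonal of the vertical bundle $T_\pi$ is $T_P$.
\end{proposition}

\begin{proof}
A tangent vector to $P$ is a first order deformation of the filtered object $E' \subset E$. Its Kodaira--Spencer class respects the filtration, and induces the Kodaira--Spencer classes of $E'$ and $E''$ on the graded pieces. Formula \eqref{eqn:forms} is then the additivity of the trace on filtered complexes. Since $\omega_{w'}+\omega_{w''}$ is non-degenerate, the kernel of the form \eqref{eqn:forms} is $T_\pi$. In particular:
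\begin{equation}
\label{eqn:kernel}
\mathrm{Ker}\ d\e \subset T_\pi
\end{equation}

On a fiber of $\pi$, the universal object is an extension of $E'' \boxtimes \CO$ by $E' \boxtimes \CO(1)$. By \eqref{eqn:theta}, the class $\theta(x)$ has degree $(x,2w'+w'') = (x,w')$ on any line in this fiber. This is non-zero for $0 \neq x \in N \cap w^\perp$, so $\e$ is finite on the fibers of $\pi$. Together with \eqref{eqn:kernel}, this shows that $d\e$ is injective at a general point of $P$.

At such a point, $T_\pi$ and $T_P$ are mutually orthogonal subspaces of a symplectic vector space of dimension $2n(w)$. Therefore:
\begin{equation}
\label{eqn:count}
(e-1) + \Big( 2n(w')+2n(w'')+e-1 \Big) \leq 2n(w)
\end{equation}
Since $n(w) = n(w')+n(w'')+(w',w'')-1$, this says that $e \leq (w',w'')$. Comparing with \eqref{eqn:ext}, we find that $e = (w',w'')$. This gives the description of $V$, and shows that \eqref{eqn:count} is an equality.

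Now take an arbitrary point of $P$, given by $g \in \Ext^1(E'',E')$. The restriction of $d\e$ to $T_\pi = \Ext^1(E'',E')/\BC g$ is induced by the composition:
$$
\Ext^1(E'',E') \rightarrow \Ext^1(E,E') \rightarrow \Ext^1(E,E)
$$
The kernel of the first map is the image of $\Hom(E',E')$, namely $\BC g$. The kernel of the second map is the cokernel of $\Hom(E,E) \rightarrow \Hom(E,E'')$. This cokernel vanishes, because $\Hom(E',E'') = 0$ implies that $\Hom(E,E'')$ is spanned by the projection. By \eqref{eqn:kernel}, the map $\e$ is an immersion everywhere. The last assertion follows from \eqref{eqn:forms} and the equality in \eqref{eqn:count}.
\end{proof}

\subsection{}

An \emph{orthogonal collection} of class $w = xa+yb$ is a set $\Sigma$ consisting of $x$ objects of $M(a)$ and $y$ objects of $M(b)$, with no non-zero morphisms between distinct members. Such collections exist. Indeed, $M(a)$ and $M(b)$ are irreducible of positive dimension, and there are no non-zero morphisms between distinct points of the same moduli space. There are none from an object of $M(b)$ to an object of $M(a)$, by stability. Finally, a general pair has none in the opposite direction, by Proposition \ref{prop:step} applied to the basis $a,b$.

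\begin{proposition}
\label{prop:induction}
Let $w \in C$ be primitive with $|w| \leq |v|$, and let $\Sigma$ be an orthogonal collection of class $w$. For any Farey decomposition of $w$ of index $k$, there is a leaf $F \subset M(w)$ of dimension $k$ with the following property. The inclusion of $F$ is given by a family on $S \times F$ which is an iterated extension of objects:
$$
G \boxtimes L_G, \qquad G \in \Sigma
$$
where the $L_G$ are line bundles on $F$.
\end{proposition}

\begin{proof}
We use induction on the size of $\Sigma$. If $w$ equals $a$ or $b$, let $F$ be the unique member of $\Sigma$. Otherwise, let $w',w''$ be the parents of $w$, ordered so that $\phi(w')<\phi(w'')$. It suffices to treat decompositions with at least two terms, since any point of the resulting leaf will serve for the one-term decomposition.

A decomposition with at least two terms is the union of Farey decompositions of $w'$ and $w''$. Their indices $k'$ and $k''$ satisfy:
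$$
k = k'+k''+(w',w'')-1
$$
Split $\Sigma$ into disjoint collections $\Sigma'$ and $\Sigma''$, of classes $w'$ and $w''$. The induction hypothesis gives leaves $F' \subset M(w')$ and $F'' \subset M(w'')$, with families $\CE'$ and $\CE''$. Every object of $F'$ is an iterated extension of members of $\Sigma'$, and every object of $F''$ is an iterated extension of members of $\Sigma''$. Hence $\Hom(E',E'') = 0$ for \emph{all} pairs $(E',E'') \in F' \times F''$. In other words:
$$
F' \times F'' \subset V
$$

Let $F = \pi^{-1}(F' \times F'')$. The relative complex $R\Hom(\CE'',\CE')$ on $F' \times F''$ is a vector bundle of rank $(w',w'')$ placed in degree $1$, and $F$ is its bundle of lines. Thus $F$ is smooth, projective and rationally connected of dimension $k$. The map $\e|_F$ is given by the tautological extension of $\CE''$ by $\CE' \otimes \CO(1)$, which has the required form.

The map $\e|_F$ is an immersion by Proposition \ref{prop:step}. To see that it is injective, consider two extensions $E'_i \rightarrow E_i \rightarrow E''_i$ in $F$, for $i \in \{1,2\}$, and an isomorphism $E_1 \cong E_2$. We have:
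$$
\Hom(E'_1,E''_2) = \Hom(E'_2,E''_1) = 0
$$
so the isomorphism identifies $E'_1$ with $E'_2$, and therefore $E''_1$ with $E''_2$. Stable objects only have scalar automorphisms, so the two extension classes are proportional. We conclude that $\e|_F$ is a closed embedding.

It remains to compute $T_F^\perp/T_F$. Since $T_\pi \subset T_F$, Proposition \ref{prop:step} implies that $T_F^\perp \subset T_P|_F$. By \eqref{eqn:forms}, the bundle $T_F^\perp$ is then the preimage of $T_{F'}^\perp \oplus T_{F''}^\perp$ under $d\pi$. Hence:
$$
T_F^\perp/T_F \cong \pi^* \Big( T_{F'}^\perp/T_{F'} \oplus T_{F''}^\perp/T_{F''} \Big)
$$
This bundle is trivial, so $F$ is a leaf.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tower}]
The first assertion is part of Lemma \ref{lem:small}. Let $F \subset M(v)$ be the leaf given by Proposition \ref{prop:induction}, and let $x \in N^\perp$. For any smooth projective curve $\Gamma$ mapping to $F$, formula \eqref{eqn:theta} gives:
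$$
\theta(x) \cdot \Gamma = \sum_{G \in \Sigma} \chi(\Gamma,L_G) \cdot (x,v(G)) = 0
$$
because each $v(G)$ is equal to $a$ or $b$. Since $H^2(F,\CO_F) = 0$, the classes of curves span $H_2(F,\BQ)$. Therefore $\theta(x)$ restricts to zero in $H^2(F,\BQ)$.
\end{proof}

\end{document}
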